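\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}

\title{Spectral sets over finite fields from the translates\\ and tangents of a parabola}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aten et al.\ showed that $\Z_p^5$, $p$ an odd prime, contains a spectral set
of size $2p$ which does not tile, and that so does $\Z_p^4$ when
$p\equiv 3 \pmod 4$. Ferguson and Sothanaphan, and independently Mattheus,
removed the congruence condition. We give a shorter proof of the full
four-dimensional result. The spectrum is read as the $p$ translates and the $p$
tangent lines of a parabola, and orthogonality comes from the fact that a
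parabola minus one of its tangents is a translate of the same parabola. The
argument needs no discriminants, Gauss sums or rank computations. We also include
brief proofs of the accompanying positive results.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this note is to give a simple reason why a spectral subset of a vector
space over a finite field need not tile. Both notions refer only to addition, so
we work throughout in $\Z_p^d$ with $p$ prime.

The question goes back to Fuglede \cite{Fu74}, who conjectured that a domain in
$\mathbb{R}^d$ has an orthogonal basis of exponentials exactly when its
translates tile space. Tao \cite{T04} refuted this for $d\geq5$, starting from a
six-point spectral set in $\Z_3^5$. Counterexamples to the other implication and
in lower dimensions followed \cite{KM06,FMM06}, most recently in the plane
\cite{Z26}. Over prime fields, Iosevich, Mayeli and Pakianathan \cite{IMP17}
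proved the conjecture in $\Z_p^2$. Aten et al.\ \cite[Theorem 1.2]{A17} then found
spectral sets of size $2p$ in $\Z_p^5$ for every odd $p$, and in $\Z_p^4$ for
$p\equiv3\pmod4$. Ferguson and Sothanaphan \cite{FS20} and Mattheus \cite{M19}
reached dimension four for every odd $p$. We prove the theorem of Aten et al.\ in
this stronger form.

\begin{theorem}\label{thm:main}
Let $p$ be a prime.
\begin{itemize}
\item[(a)] If $p$ is odd and $d\geq4$, then $\Z_p^d$ contains a spectral set of
size $2p$ which does not tile.
\item[(b)] If $d\leq2$, then every spectral subset of $\Z_p^d$ tiles.
\end{itemize}
\end{theorem}

The known examples for (a) all come from Butson's $2p\times2p$ Hadamard matrix
\cite{B62}. Aten et al.\ verify the Hadamard property by comparing the
discriminants of two quadratics, bound the rank of the matrix of exponents, and
extract a spectral pair from a rank factorization. Ferguson and Sothanaphan quote
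that verification and lower the rank by adding constants to rows. The shortest
proof we know is that of Mattheus. He writes down a set and a spectrum in
coordinates and splits their orthogonality into three pairs of equations. For the
last pair he computes both discriminants, finds that they differ by a nonsquare
factor, and matches the numbers of roots.

Our set and spectrum are those of Mattheus, and the contribution here is the
proof. We describe the spectrum as the translates and tangents of $ax^2$, where
$a$ is $1$ or a fixed nonsquare. Subtracting a tangent of slope $s$ from the
translate by $y$ leaves a parabola with its vertex at height $sy$,
\emph{whatever the value of $a$}. This one observation replaces the two
discriminants, the relation between them and the root count. It treats both halves
of the set at once, and the coordinates of the spectrum come out of the proof
instead of having to be supplied.

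The underlying arithmetic, that $t^2$ and a nonsquare multiple of $t^2$ together
take each value twice, is classical. It drives Butson's construction and the
related designs of Addelman and Kempthorne \cite{AK61} and Jungnickel \cite{J79}.
Another route to Butson's theorem, through Gauss sums and a block construction of
McNulty and Weigert \cite{MW12}, is due to Sz\"oll\H{o}si \cite{S14}.

The other principal result of Aten et al.\ \cite[Theorem 1.1]{A17} lists the
situations in which tiling and spectrality do agree. It is not needed for
Theorem~\ref{thm:main}, but the lemmas used for part (b) give it quickly, so we
include it.

\begin{theorem}\label{thm:structure}
Let $p$ be a prime and let $E\subseteq\Z_p^d$ be nonempty.
\begin{itemize}
\item[(a)] If $E$ tiles, then $|E|=p^r$ with $0\leq r\leq d$.
\item[(b)] If $E$ is spectral, then $|E|$ is $1$, $p^d$, or $kp$ with
$1\leq k\leq p^{d-2}$.
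\item[(c)] If $E$ is spectral and $p=2$, then $|E|\leq2$ or $4$ divides $|E|$.
\item[(d)] Let $\Z_p^d=W\oplus V$. Then $V$ is a tiling partner of $E$ if and only
if $V^\perp$ is a spectrum of $E$, if and only if $E$ is a graph
$\{w+f(w):w\in W\}$ with $f:W\to V$.
\item[(e)] For $|E|\in\{p,p^{d-1}\}$, tiling and spectrality are equivalent, and
either one makes $E$ a graph as in (d).
\item[(f)] The conclusion of (e) holds for every $E$ when $d\leq2$.
\item[(g)] If $d=3$ and $E$ tiles, then $E$ is a spectral set and a graph.
\item[(h)] If $E$ is spectral, then it tiles, or it $|E|/p$-tiles with a
hyperplane as partner.
\item[(i)] If $E$ is spectral and $|E|=mp$, then some function $E\to\Z_m$ has a
graph which tiles $\Z_p^d\times\Z_m$. In particular $E$ is a one-to-one
projection of a tiling set.
\end{itemize}
\end{theorem}

Section~\ref{sec:defs} fixes definitions, and Section~\ref{sec:construction} proves
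Theorem~\ref{thm:main}(a) from them. Sections~\ref{sec:fourier}
and~\ref{sec:structure} prove Theorem~\ref{thm:main}(b) and
Theorem~\ref{thm:structure}. Those two sections condense the arguments of
\cite{IMP17,A17}, and no novelty is claimed for them.

\section{Tilings and spectral sets}\label{sec:defs}

All sets are nonempty, and $\chi(t)=e^{2\pi it/p}$ for $t\in\Z_p$.

\begin{definition}
A set $E\subseteq\Z_p^d$ \textbf{$k$-tiles} with partner $T$ if each vector has
exactly $k$ representations $e+t$ with $e\in E$, $t\in T$. When $k=1$ we say that
$E$ \textbf{tiles}; in that case $|E||T|=p^d$. The set $E$ is \textbf{spectral},
with spectrum $B\subseteq\Z_p^d$, if the characters $e\mapsto\chi(b\cdot e)$,
$b\in B$, form an orthogonal basis of $L^2(E)$. A function $E\to\Z_p$ is
\textbf{balanced} if it takes all $p$ values equally often, and \textbf{affine} if
it has the form $e\mapsto b\cdot e+c$.
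\end{definition}

\begin{lemma}\label{lem:criterion}
If there are $|E|$ affine functions on $E$, any two of which have a balanced
difference, then $E$ is spectral.
\end{lemma}

\begin{proof}
Call the functions $h_j$. The $p$th roots of unity sum to zero, so
$\sum_{e\in E}\chi(h_j(e)-h_k(e))=0$ for $j\neq k$. The $|E|$ functions
$\chi\circ h_j$ are therefore an orthogonal basis of $L^2(E)$, and each is a
nonzero multiple of a character.
\end{proof}

\section{Construction of a spectral set of size $2p$ and proof of
Theorem~\ref{thm:main}(a)}\label{sec:construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Fix a nonsquare $n\in\Z_p$ and put
\[
E=\{(ax^2,\,ax,\,x,\,a): x\in\Z_p,\ a\in\{1,n\}\},
\]
with zero coordinates appended if $d>4$. Its size $2p$ does not divide $p^d$, so it
does not tile. We apply Lemma~\ref{lem:criterion} to the translates and the
tangents of the parabola $ax^2$:
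\[
f_y(x,a)=a(x+y)^2,\qquad
g_z(x,a)=ax^2-a(x-z/a)^2=2zx-z^2/a\qquad(y,z\in\Z_p).
\]
These $2p$ functions are affine on $E$, because $1/a$, like any function on the
two-point set $\{1,n\}$, is an affine function of $a$.

For fixed $a$, the difference of two translates or of two tangents is a
polynomial of degree exactly one in $x$, so it takes every value once. Such
differences are therefore balanced.

For a translate and a tangent, use that $g_z$ is a line of slope $2z$:
\[
f_y(x,a)-g_z(x,a)=a(x+y)^2-g_z(x+y,a)+2yz=a(x+y-z/a)^2+2yz .
\]
After a shift of $x$ for each $a$, this is $ax^2$ plus a constant. And $ax^2$ is
balanced: it takes each nonzero square twice with $a=1$, each nonsquare twice with
$a=n$, and zero once with each.
\end{proof}

To see the spectrum in coordinates, substitute $1/a=(1+n-a)/n$ and drop the
constant terms. This gives
\[
B=\{(1,2y,0,y^2):y\in\Z_p\}\cup\{(0,0,2z,z^2/n):z\in\Z_p\},
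\]
so $(E,B)$ is the pair in \cite{M19}.

The same picture accounts for the two dimensions in \cite{A17}. After relabelling,
the matrix used there is the table of values of the $f_y$ and $g_z$. Its rows are
linear in the five quantities $ax^2$, $ax$, $x$, $a$, $1/a$, and the last two
coincide when $n=-1$, a choice available only for $p\equiv3\pmod4$. Allowing
constant terms, which is the dephasing of \cite{FS20}, disposes of $1/a$ for every
$n$.

\section{Fourier transform, cones and proof of Theorem~\ref{thm:main}(b)}
\label{sec:fourier}

Write $\widehat E(u)=\sum_{e\in E}\chi(-u\cdot e)$ and
$Z(E)=\{u:\widehat E(u)=0\}$. We use three standard facts.
\begin{itemize}
\item[(F1)] A set $B$ is a spectrum of $E$ if and only if $|B|=|E|$ and
$b-b'\in Z(E)$ for all distinct $b,b'\in B$. In that case $E$ is a spectrum of
$B$, since the square matrix $(\chi(b\cdot e))$ is a multiple of a unitary matrix.
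\item[(F2)] A set $T$ is a tiling partner of $E$ if and only if $|E||T|=p^d$ and
$Z(E)\cup Z(T)$ contains every nonzero vector. This is the Fourier transform of
the equation $1_E*1_T=1$.
\item[(F3)] If $Z(E)$ contains every nonzero vector, then $1_E$ is constant by
Fourier inversion, so $E=\Z_p^d$.
\end{itemize}

\begin{lemma}\label{lem:cone}
We have $u\in Z(E)$ if and only if $e\mapsto u\cdot e$ is balanced on $E$. Hence
$Z(E)$ is a cone, that is, it is closed under multiplication by nonzero scalars.
\end{lemma}

\begin{proof}
Let $c_j$ count the $e\in E$ with $u\cdot e=j$. Then
$\widehat E(u)=\sum_{j=0}^{p-1}c_j\zeta^j$ with $\zeta=\chi(-1)$. The minimal
polynomial of $\zeta$ over $\mathbb{Q}$ is $1+X+\dots+X^{p-1}$, so this sum
vanishes exactly when all $c_j$ are equal.
\end{proof}

\begin{lemma}\label{lem:cosets}
Suppose that $E$ is spectral or tiles, and that $1<|E|<p^d$. Then there are
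\begin{itemize}
\item[(1)] a hyperplane $H$ through $0$ each of whose cosets contains $|E|/p$
points of $E$;
\item[(2)] a line $L$ through $0$ each of whose cosets contains at most one point
of $E$.
\end{itemize}
In particular $p$ divides $|E|$ and $|E|\leq p^{d-1}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cone}, any $u\in Z(E)$ gives (1) with $H=u^\perp$.

Let $B$ be a spectrum. The difference of two distinct points of $B$ lies in
$Z(E)$, which proves (1). By (F3) and Lemma~\ref{lem:cone}, some line $L$ through
$0$ misses $Z(B)$. All differences of distinct points of $E$ lie in $Z(B)$ by
(F1), which proves (2).

Now let $T$ be a tiling partner, so that $1<|T|<p^d$. By (F3) some nonzero $u$ lies
outside $Z(T)$, and then $u\in Z(E)$ by (F2). This proves (1). For $r\neq0$,
Lemma~\ref{lem:cone} gives $Z(rT)=Z(T)$, so $rT$ is also a tiling partner. Fix
distinct $t,t'\in T$. Uniqueness of representations in $E+rT$ shows that
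$r(t-t')\notin E-E$, so the line spanned by $t-t'$ satisfies (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Singletons and the whole space tile. By Lemma~\ref{lem:cosets}, any other spectral
set in dimension $d\leq2$ has $p$ points, one in each coset of $H$. It therefore
tiles with partner $H$.
\end{proof}

\section{Proof of Theorem~\ref{thm:structure}}\label{sec:structure}

\begin{itemize}
\item[(a)] The size of a tiling set divides $p^d$.

\item[(b)] This is the last assertion of Lemma~\ref{lem:cosets}.

\item[(c)] We use the classical argument for real Hadamard matrices. Suppose that
a spectrum contains distinct $b_0,b_1,b_2$, and put $u=b_1-b_0$, $v=b_2-b_0$. Then
$u$, $v$ and $u+v=b_1-b_2$ lie in $Z(E)$, so
\[
|E|=\sum_{e\in E}(1+\chi(u\cdot e))(1+\chi(v\cdot e)),
\]
and every term is $0$ or $4$.

\item[(d)] Orthogonality of the characters of $V$ shows that $Z(V)$ is the
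complement of $V^\perp$. So by (F2), $V$ is a tiling partner if and only if
$|E|=|V^\perp|$ and $V^\perp\setminus\{0\}\subseteq Z(E)$. By (F1) this says that
$V^\perp$ is a spectrum. Also, $V$ is a tiling partner exactly when $E$ meets each
coset $w+V$ once, that is, when $E$ is a graph over $W$.

\item[(e)] Suppose that $E$ tiles or is spectral. If $|E|$ is $1$ or $p^d$, then
$\Z_p^d$ or $\{0\}$ is a tiling partner. Otherwise Lemma~\ref{lem:cosets} supplies
the partner $H$ when $|E|=p$, and the partner $L$ when $|E|=p^{d-1}$. In all these
cases (d) applies.

\item[(f), (g)] By (a) and (b), the sets concerned have size $1$, $p$, $p^{d-1}$
or $p^d$. All four sizes were treated in the proof of (e).

\item[(h)] If $E$ does not tile, then $1<|E|<p^d$. With $H$ from
Lemma~\ref{lem:cosets}, a vector $v$ has $|E\cap(v+H)|=|E|/p$ representations in
$E+H$.

\item[(i)] Take $H$ from Lemma~\ref{lem:cosets}, or any hyperplane through $0$ if
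$E=\Z_p^d$. Label the $m$ points of $E$ in each coset of $H$ bijectively by $\Z_m$.
The graph of this labelling meets each coset of $H\times\{0\}$ in
$\Z_p^d\times\Z_m$ exactly once, so it tiles. \qed
\end{itemize}

\section{The 3-dimensional case over prime fields}

By Theorem~\ref{thm:structure}, the conjecture can fail in $\Z_p^3$ only through a
spectral set of size $kp$ with $1<k<p$. No such set exists for $p\leq7$
\cite{A17,FMV19}, and to our knowledge the question is open for larger primes. The
construction above does not bear on it, since Ferguson and Sothanaphan \cite{FS20}
showed that adding constants to the rows and columns of its matrix cannot bring
the rank below four.

\end{document}
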